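\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\efF}{\mathfrak F}
\newcommand{\efR}{\mathfrak R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\mA}{\mathcal A}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mS}{\mathcal S}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\wa}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ob}{ob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{All superselection sectors in a spatially compact spacetime}
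\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, with no selection criterion, the irreducible locally normal representations of a net of observables on a compact three-dimensional Cauchy surface $\Sigma$. The observables are the fixed points of a complete Bose field net under a compact group $G$. We assume a non-signalling form of the split property and a separation condition on two cohomology groups. A sector then consists of a flat $G$-bundle, a flux, and an irreducible projective representation of their common stabilizer. The flux lies in a torsor over the second cohomology of $\Sigma$, with coefficients determined by the net, and a bundle occurs exactly when a class in the third cohomology vanishes. Thus localized charges, Aharonov-Bohm holonomies and 't~Hooft fluxes account for every sector. We verify the hypotheses for multiplets of free Maxwell fields, and show that the ordinary split property would not suffice.
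\end{abstract}

\tableofcontents

\section{Introduction.}

In algebraic quantum field theory a system is specified by its local observables, and its charges have to be deduced. They label the \emph{sectors}, that is, the equivalence classes of irreducible representations that are normal on each local algebra. In Minkowski spacetime the behaviour at spacelike infinity is free, there are too many sectors to list, and one imposes a selection criterion. For sharply localized charges the outcome is the theorem of Doplicher and Roberts (\cite{DR90}). The observable net $\efR$ is the fixed-point net of a field net $\efF$ under a compact group $G$, and the selected sectors with finite statistics correspond to the irreducible representations of $G$.

\smallskip

On a curved spacetime, topology is expected to create further sectors. The theory of localized charges was carried over to globally hyperbolic spacetimes in \cite{GLRV01,Ruz05}. Brunetti and Ruzzi then admitted charge transporters with a holonomy (\cite{BR08}). Vasselli described the resulting category in terms of presheaves, attached a \emph{twisted field net} $\efF_h$ to each morphism $h$ from the fundamental group to $G$, and asked whether the observables can single out one of these nets (\cite[\S 4.1]{Vas15}).

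In these works the topological information is carried by the holonomy of a Hilbert bundle. The underlying representation of the observables is still that of an ordinary localized charge (\cite[\S 2.3]{DRV20}). Sectors that really differ as representations are known only from models. They include the electric and magnetic charges of Ashtekar and Sen (\cite{AS80}), mentioned as a goal in \cite{Ruz05}, the fluxes of 't~Hooft (\cite{tH79}), and the flat bundles of finite gauge theory (\cite{DW90}). Moreover, an analysis that starts from a selection criterion cannot decide whether its list is complete.

When the Cauchy surface $\Sigma$ is compact there is no spacelike infinity, and one may ask for \emph{all} the sectors. On the circle this is the representation theory of conformal nets, where answers are known for nets of finite index and their finite orbifolds (\cite{KLM01,Mug05}). We know of no general answer in four spacetime dimensions.

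\

In the present paper we give one. We consider a Bose field net with no localized charges of its own. We assume that the unitaries provided by the split property can be chosen so as not to signal between two given regions. Such a net determines a locally compact abelian group $A$ and, for each $h : \pi_1(\Sigma) \to G$, a local system $\mA_h$ with fibre $A$. Suppose that $H^2(\Sigma,\mA_h)$ and $H^3(\Sigma,\mA_h)$ are Hausdorff, as they are when $A$ is finite or a vector group. Our main result (Theorem \ref{thm.main}) is a bijection
\begin{equation}
\label{eq.main}
\{ \text{sectors of } \efR \} \ \simeq \ \{ (h,\varrho,\xi) \} \, / \, G \ ,
\end{equation}
where
\begin{itemize}
\item the \emph{holonomy} $h$ is subject only to the vanishing of a class $\ob(h) \in H^3(\Sigma,\mA_h)$;
\item the \emph{flux} $\varrho$ belongs to a torsor over $H^2(\Sigma,\mA_h)$;
\item the \emph{charge} $\xi$ is an irreducible projective representation of the stabilizer of $(h,\varrho)$, with a multiplier determined by $\varrho$.
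\end{itemize}
The central step is Theorem \ref{thm.field}. It says that $\efF_h$ can be represented on a single Hilbert space if and only if $\ob(h)=0$, and that its sectors then form the torsor above. So we obtain the existence of representations as well as their classification. Nonconjugate twists give disjoint representations of the observables, so each represented twisted net belongs to its own family of sectors.

\smallskip

The proof follows a handle decomposition of $\Sigma$. Representations exist and are unique near the $1$-skeleton. Their extensions to the $2$-skeleton differ by fluxes, and they extend to the $3$-cells when Gauss' law holds. The step-by-step deformation of regions that we use has a counterpart in the entanglement bootstrap (\cite{SKK20}). The passage from fields to observables adapts Mackey's analysis of group extensions (\cite{Mac58}).

The group $A$ describes the failure of Haag duality for solid tori. For closed two-form fields the associated commutators were studied in \cite{BCRV19}. That the failure is governed by an abelian group was argued in \cite{CHMP21}. It was derived by Casini and Mag\'an under assumptions that include finite index (\cite{CM25}); a categorical analogue is \cite{JFY21}. We need $A$ as a tool under our own hypotheses, which allow infinite index, and we construct it in \S \ref{sec.flux}. The idea of comparing two parallel tori comes from these works.

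In \S \ref{sec.ex} we show that multiplets of free Maxwell fields satisfy our hypotheses for every $\Sigma$ and every compact Lie group $G$. We also give a split net with Haag duality for all regions for which (\ref{eq.main}) is false. The limits of our results are collected in \S \ref{sec.concl}.

\section{Mathematical background.}

Throughout, $\Sigma$ is a closed, connected, oriented $3$-manifold. A \emph{cell} is the image of a smooth embedding $\bR^3 \to \Sigma$. The images, under such an embedding, of the open unit ball, of the complement of its closure and of a round open solid torus are called a \emph{ball}, a \emph{shell} and a \emph{ring}. A \emph{handlebody} is the interior of a closed ball with $1$-handles attached. Corners are rounded when needed. We write $U \Subset V$ for $\ovl U \subset V$, and $r,t$ for the radius and the height in cylindrical coordinates on a cell. If $\Sigma$ is a Cauchy surface, balls are the bases of the diamonds based on $\Sigma$.

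Hilbert spaces are separable and tensor products are those of von Neumann algebras. For a von Neumann algebra $P$ we write $P^s := P \otimes B(\mK)$, with $\mK$ an unspecified auxiliary Hilbert space. The notation extends to increasing unions. Whenever an operator is taken from a lemma it comes with a new $\mK$, on which all other operators and morphisms act as the identity.

\subsection{Field nets.}

Let $\efF$ assign a von Neumann algebra $F(U) \subset B(\mH)$ to each open $U \subset \Sigma$. Let a compact metrizable group $G$ act on $\mH$ by a continuous unitary representation, whose adjoint action $\alpha$ preserves each $F(U)$. For compact $C$ we put $\wa F(C) := F(\Sigma \setminus C)'$. We assume:
\begin{itemize}
\item[(F1)] \emph{Locality, additivity, irreducibility.} Algebras of disjoint sets commute, $F(\cup_i U_i) = \vee_i F(U_i)$, and $F(\Sigma) = B(\mH)$.
\item[(F2)] \emph{Completeness.} If $U$ is a cell or a shell and $C \subset U$ is compact, then $\wa F(C) \subset F(U)$.
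\item[(F3)] \emph{Causal split property.} Let $X \Subset X^+$, and let $Y,Z$ be open sets with disjoint closures. There is a unitary $u \in (F(X^+) \otimes F(X^+))^s$ such that
\[
u (x \otimes x') u^* = x' \otimes x \ \ , \ \ \forall x,x' \in F(X) \ ,
\]
and such that $u (F(Y) \otimes 1) u^*$ commutes with $F(Z) \otimes F(Z)$.
\item[(F4)] \emph{Multiplets.} For $U \neq \emptyset$ and each finite-dimensional unitary representation $\xi$ of $G$, there are $\psi_j \in F(U)$ with $\psi_i^* \psi_j = \delta_{ij}$, $\sum_j \psi_j \psi_j^* = 1$ and $\alpha_g(\psi_j) = \sum_i \psi_i \xi_{ij}(g)$.
\end{itemize}
For cells, (F2) is a form of Haag duality. For shells it expresses that $\efF$ has no localized charges of its own (compare the $\pi_0$-completeness of \cite{CM25}). The first half of (F3) is the split property in the form of \cite{DL83}. The second half asks that $u$ does not signal between one prescribed pair of regions, in the sense of \cite{Sor93,BGNP01}. On a finite lattice one would simply exchange the sites in $X$. Property (F4) is a standard feature of the field nets of \cite{DR90}, and it makes each $F(U)$ properly infinite.

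The \emph{observable net} $\efR$ is given by $R(B) := F(B)^G$, $B$ a ball. A \emph{representation} of $\efR$ is a family of normal unital representations of the $R(B)$ on one Hilbert space, compatible with inclusions.

\paragraph{Supports.} By additivity, for each $x \in B(\mH)^s$ there is a least compact set $\supp x$ with $x \in \wa F(\supp x)^s$. Operators with empty support act trivially on $\mH$. For open $U$ we define
\[
\mN(U) := \bigcup_{U_0 \Subset U} F(U_0) \ \ \subset \ \ \mM(U) := \bigcup_{C \subset U} \wa F(C) \ .
\]

\subsection{Moving operators.}

\begin{lem}
\label{lem.split}
Let $X,X^+,Y,Z$ be as in (F3).
\begin{enumerate}
\item There is a unitary $u \in F(X^+)^s$ such that $uF(Y)u^*$ commutes with $F(X \cup Z)$.
\item There is a normal unital morphism $\theta : B(\mH) \to F(X^+)^s$, equal to the identity on $F(X)$, such that $\theta(F(Y))$ commutes with $F(Z)$.
\item If $U \Subset V$, there is a type I factor between $F(U)$ and $F(V)$. If $C$ lies in the interior of $C'$, there is one between $\wa F(C)$ and $\wa F(C')$.
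\end{enumerate}
\end{lem}

\begin{proof}
Take $u$ from (F3) and regard the second copy of $\mH$ as auxiliary. Since $u^*(F(X) \otimes 1)u = 1 \otimes F(X)$ commutes with $B(\mH) \otimes 1$, we get (1). For (2), compose $y \mapsto u(y \otimes 1)u^*$ with the exchange of the two copies of $\mH$.

For (3) we may assume $\emptyset \neq V \neq \Sigma$. Take $X = U$ and $X^+ \Subset V$. The factor $u^*(1 \otimes B(\mH))u$ lies between $F(U)$ and $F(X^+)^s$. The algebra $F(V \setminus \ovl{X^+})$ contains a sequence of isometries whose range projections add up to $1$. They define a unitary $\mH \otimes \mK \to \mH$ that carries $F(X^+)^s$ into $F(V)$ and fixes $F(U)$. The last assertion follows by taking commutants.
\end{proof}

A \emph{disc chart} is a region $\{ r<7 , |t|<4 \}$ in a cell. It contains the thickened disc $Y := \{ r<5 , |t|<1 \}$ and the ring $T := \{ 1<r<6 , |t|<2 \}$. Apply (1) with $X = \{ r<2, |t|<2 \}$ and with $Z$ the complement of a thin closed neighbourhood of $\ovl Y$. We obtain a unitary $u$ and a compact set $C \subset T$ with
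\begin{equation}
\label{eq.punct}
u \in F(\{ r<3 , |t|<3 \})^s \ \ , \ \ uF(Y)u^* \subset \wa F(C)^s \ .
\end{equation}

\begin{lem}
\label{lem.fact}
Let $C,C'$ be compact, with $C$ contained in a cell disjoint from $C'$. Then
$\wa F(C \cup C') = \wa F(C) \vee \wa F(C') \simeq \wa F(C) \otimes \wa F(C')$.
In particular, (F2) holds for unions of two disjoint cells.
\end{lem}

\begin{proof}
Take concentric balls $B_1 \Subset \ldots \Subset B_4$ in the cell, with $C \subset B_1$, and type I factors
$F(B_1) \subset \mI_1 \subset F(B_2)$, $F(B_3) \subset \mI_2 \subset F(B_4)$.
The algebra $\mI_1' \cap \mI_2$ is supported in $\ovl B_4 \setminus B_1$. By (F2) for shells it commutes with any $x \in \wa F(C \cup C')$. Hence $x \in \mI_1 \otimes \mI_2'$.

The slices of $x$ in $\mI_1$ commute with $F(B_3 \setminus C) \subset \mI_2$, so they lie in $\wa F(C)$. The slices in $\mI_2'$ commute with $F(\Sigma \setminus (\ovl B_2 \cup C')) \subset \mI_1'$, so they lie in $\wa F(C')$. The slice map theorem concludes the proof.
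\end{proof}

An inclusion of open sets $V_1 \subset V$ is \emph{elementary} if there is a cell $B$ such that $V \setminus V_1 \Subset B$ and $V_1 \cap B$ is a cell, a union of two disjoint cells, or a shell. We write $V \searrow V_1$ \emph{in} $O$ if there is a finite chain of elementary inclusions from $V_1$ to $V$ whose cells lie in $O$.

Cutting a $1$-handle and removing a closed ball are elementary. One can also remove a collar $S \times [0,1)$ of a closed surface $S$, using arbitrarily small cells close to the collar. To do so, pass through the subgraphs of functions $0 = f_0 \leq \ldots \leq f_n = 1$ on $S$ with small oscillation, such that each $f_k - f_{k-1}$ is supported in a small disc.

\begin{lem}
\label{lem.move}
Let $V \searrow V_1$ in $O$ and $Y \Subset V$. There are $Y_1 \Subset V_1$ and a unitary $u \in \mN(O)^s$ with $uF(Y)u^* \subset F(Y_1)^s$.
\end{lem}

\begin{proof}
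It suffices to treat an elementary inclusion. Choose $V \setminus V_1 \Subset X \Subset X^+ \Subset B_1 \Subset B$ and a compact neighbourhood $Q \subset V \cap B$ of $\ovl{Y \cap B_1}$. Lemma \ref{lem.split}(1) gives $u \in F(X^+)^s$ with
$uF(Y \cap B_1)u^* \subset \wa F(Q \setminus X)^s$.
The set $Q \setminus X$ is compact in $V_1 \cap B$. By (F2) and Lemma \ref{lem.fact}, $\wa F(Q \setminus X) \subset F(U)$ for some $U \Subset V_1 \cap B$. Finally $u$ commutes with $F(Y \setminus \ovl{X^+})$, and $Y \setminus \ovl{X^+} \Subset V_1$.
\end{proof}

\subsection{Twisted nets and their representations.}

Let $\Gamma := \pi_1(\Sigma)$ act on the universal cover from the right, and let $h : \Gamma \to G$ be a morphism. For each cell $B$ take one copy of $F(B)$ for every lift $\wt B$, and identify $(\wt B \gamma , x)$ with $(\wt B , \alpha_{h(\gamma)}(x))$. This is the twisted net $\efF_h$ of \cite[\S 4.1]{Vas15}. Inside a cell, the choice of a lift identifies $\efF_h$ with $\efF$. We make this choice tacitly in computations that take place in a single cell.

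A \emph{representation of $\efF_h$ on an open set $V$} is a family $\pi$ of normal unital representations, on one Hilbert space, of the algebras of all \emph{small} balls in $V$. Here small means contained in a member of some open cover of $V$. The family must be compatible with inclusions, and balls with disjoint closures must have commuting images. We write $\pi(U)$ for the von Neumann algebra generated by the small balls in $U$. Two representations are \emph{quasi-equivalent on} $U$ if their infinite multiples become unitarily equivalent when restricted to these balls.

If $U$ lies in a cell, $\pi$ is \emph{normal on} $U$ when it extends to a normal representation of $F(U)$. The extension is unique by additivity, and
\begin{equation}
\label{eq.supp}
\pi(x) \ \text{ commutes with } \ \pi(V \setminus \supp x) \ \ , \ \ \forall x \in \mN(U)^s \ .
\end{equation}
Indeed $x \in F(U_0)^s$ with $U_0 \Subset U$, and a small enough ball either lies in $U$ or stays away from $\ovl U_0$.

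\paragraph{Direct integrals.} When a normal representation of a type I factor is disintegrated, almost every component is normal, because it is nondegenerate on the compact operators. By Lemma \ref{lem.split}(3), the same holds on each of countably many small balls covering $V$. Compatibility and commutativity are countably many conditions. Hence every representation on $V$ is a direct integral of factor representations on $V$, and also of irreducible ones (compare \cite[Appendix C]{KLM01}).

\begin{lem}
\label{lem.uniq}
Let $\pi,\pi'$ be representations on an open set $O$.
\begin{enumerate}
\item Let $V \subset O$ and $V \searrow V_1$, through cells in $O$ on which $\pi,\pi'$ are normal. If $\pi,\pi'$ are quasi-equivalent on every $Y_1 \Subset V_1$, then they are so on every $Y \Subset V$.
\item $\pi$ and $\pi'$ are quasi-equivalent on every handlebody $H \Subset O$.
\item $\pi$ is normal on $U \Subset O$ if $\ovl U$ lies in a cell and $U$ is a ball, a handlebody, or a union of two balls with disjoint closures.
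\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider an elementary inclusion, with $u$ and $Y_1$ as in the proof of Lemma \ref{lem.move}. If $Q$ intertwines $\pi$ and $\pi'$ on $Y_1$, then $\pi'(u)^* Q \pi(u)$ intertwines them on $Y \cap B_1$ and on $Y \setminus \ovl{X^+}$.

(2), (3) On a very small ball, $\pi$ is quasi-equivalent to the defining representation, by Lemma \ref{lem.split}(3). Any ball shrinks to a very small one through small cells, so by (1) the same holds on every ball $\Subset O$. A neighbourhood of $\ovl H$ shrinks to a ball by cutting handles and removing collars, and this gives (2). Comparing with the defining representation gives (3) for handlebodies. Finally, commuting normal representations of two type I factors extend normally to the tensor product, which settles the case of two balls.
\end{proof}

\begin{lem}[Extension]
\label{lem.ext}
Let $\pi$ be a representation on $V$ and $B$ a cell, and let $\pi$ be normal on every $U \Subset V \cap B$. For $V_0 \Subset V$ and $B_0 \Subset B$ there is a representation on $V_0 \cup B_0$ that equals $\pi \otimes 1$ on $V_0$.
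\end{lem}

\begin{proof}
Choose $V_0 \Subset V_1 \Subset V_2 \Subset V$. Take $\theta$ from Lemma \ref{lem.split}(2), with
$X = B_0 \cap V_2$, $X^+ \Subset V \cap B$, $Y = B_0 \setminus \ovl V_1$ and $Z = V_0$.
Use $\pi \otimes 1$ on $V_0$ and $\pi \circ \theta$ on $B_0 = X \cup Y$. On $X$ the second formula gives $\pi \otimes 1$. The image of $F(Y)$ commutes with $\pi(V_0)$, by (\ref{eq.supp}). So the family is a representation.
\end{proof}

Let $H$ be a handlebody and $C \subset H$ compact. Choose discs across the $1$-handles that cut $H$ into cells. Around them choose disjoint disc charts $\Subset H$, in which the discs are $\{ t=0 \}$. We take the charts wide enough that $C$ meets each disc and each chart only in $\{ r \leq 1 \}$. The rings of these charts are called \emph{meridians} around $C$.

\begin{lem}[Cutting]
\label{lem.cut}
Let $\pi$ be a factor representation on $\Sigma$. Let $x \in \pi(\Sigma)^s$ be a unitary commuting with $\pi(\Sigma \setminus C)$, and with $\pi(\mM(T))$ for each meridian $T$. Then $x$ is a finite product of operators $\pi(y_i)$, with unitaries $y_i \in F(B_i)^s$ and balls $B_i \Subset H$ that do not depend on $x$.
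\end{lem}

\begin{proof}
Let $v$ be the product of the images of the unitaries (\ref{eq.punct}) of the charts. Then $v^*xv$ commutes with $\pi(Y)$ in each chart. So it commutes with $\pi(\Sigma \setminus C')$, for a compact set $C' \subset H$ that misses the cutting discs. Choose concentric balls $C' \subset B_1 \Subset B_2 \Subset B_3 \Subset H$ and a type I factor $F(B_1) \subset \mI \subset F(B_2)$. Then $\pi(\Sigma) \simeq \pi(\mI) \otimes P$, where
\[
P := \pi(\mI' \cap F(B_3)) \vee \pi(\Sigma \setminus \ovl B_2) \ .
\]
Thus $P$ is a factor. By (F2) for shells, $P \subset \pi(\Sigma \setminus C')$. Hence $v^*xv \in \pi(\mI)^s$.
\end{proof}

\section{The flux group.}
\label{sec.flux}

Let $T$ be a ring. A \emph{subring} is a ring $T_1 \Subset T$ such that $\ovl T \setminus T_1$ is a collar. Two rings are \emph{linked} if their closures are disjoint and lie in a cell in which the cores form a Hopf link.

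Given a compact set $C \subset T$ and a subring $T_1$, there is a unitary $v$ with
\begin{equation}
\label{eq.transp}
v \in \mN(T)^s \ \ , \ \ v \wa F(C) v^* \subset \wa F(\ovl T_1)^s \ .
\end{equation}
In fact, removing a collar in Lemma \ref{lem.move} gives $u \in \mN(T)^s$ with $uF(\Sigma \setminus \ovl T_1)u^* \subset F(\Sigma \setminus C)^s$, and we take $v = u^*$.

Let $A_T$ be the monoid of *-endomorphisms of $\mM(T)$ that fix $\mN(T)$ pointwise and are normal on each $\wa F(C)$. Its elements do not enlarge supports. They are injective by Lemma \ref{lem.split}(3). By (\ref{eq.transp}) they are determined by their restriction to any subring.

\begin{lem}
\label{lem.impl}
Let $T,T'$ be linked, $T_1$ a subring of $T$ and $a \in A_{T_1}$. There is a unitary $w \in \mM(T')^s$ such that $\ad w$ restricts to an element of $A_T$ extending $a$. Consequently the restriction $A_T \to A_{T_1}$ is bijective, and $A_T$ is commutative.
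\end{lem}

\begin{proof}
Take subrings $T_3 \Subset T_2 \Subset T_1$ and a ball $B$ containing $\ovl T \cup \ovl T'$. There is a type I factor $\mI$ with $\wa F(\ovl T_2) \subset \mI \subset F(B)$. The inclusion and $a$ are faithful normal representations of $\wa F(\ovl T_2)$ in $\mI$, so $a$ is implemented there by a unitary $w_0 \in \mI^s$. It commutes with $F(V_1)$, where $V_1 := T_2 \cup (\Sigma \setminus \ovl B)$.

Let $V$ be the complement of a closed subring of $T'$. It is obtained from $V_1$ by joining the two components with a $1$-handle and adding a collar. So $V \searrow V_1$ in $\Sigma \setminus \ovl T_3$. Apply Lemma \ref{lem.move} to a neighbourhood $Y \Subset V$ of $\Sigma \setminus T'$. Then $w := u^*w_0u$ is supported in $T'$ and implements $a$ on $\wa F(\ovl T_3)$.

For $x \in \mM(T)$, take $v$ as in (\ref{eq.transp}) for $T_3$. Then
$wxw^* = v^* a(vxv^*) v$.
The two sides involve different auxiliary spaces, so both belong to $\mM(T)$. This proves the first assertion. Two elements of $A_T$ can be implemented in rings that lie in disjoint cells, and therefore they commute.
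\end{proof}

\begin{prop}
\label{prop.group}
$A_T$ is a second countable, locally compact abelian group, and its fixed points in $\mM(T)^s$ are $\mN(T)^s$. There is a continuous unitary representation $\lambda$ of the dual group $\wa A_T$ in $\wa F(C')^s$, for a compact set $C'$ in any prescribed subring, such that
\[
a(\lambda_p) = \langle a,p \rangle \lambda_p \ \ , \ \ a \in A_T \ , \ p \in \wa A_T \ .
\]
For compact $C$ with $C' \subset C \subset T$, the algebra $\wa F(C)^s$ is generated by its fixed points and the $\lambda_p$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of endomorphisms.} We may take $T = \{ 1<r<10 , |t|<5 \}$. Put $T_0 := \{ 5<r<6 , |t|<1 \}$. Let $\theta$ be given by Lemma \ref{lem.split}(2), with
\[
X = \{ 3<r<8 , |t|<3 \} \ \ , \ \ X^+ = \{ 2<r<9 , |t|<4 \} \ ,
\]
with $Y$ a cell slightly larger than $\{ r \leq 6, |t| \leq 1 \}$, and with $Z$ the complement of $\{ r \leq 7 , |t| \leq 2 \}$. Any $x \in \mM(T_0)$ lies in $F(Y)$, and $\theta(x)$ commutes with $F(X \setminus \supp x)$. Hence $\theta(x)$ is supported in $\supp x \cup C'$, where $C' := \{ 2 \leq r \leq 3 , |t| \leq 2 \}$. By Lemma \ref{lem.fact},
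\begin{equation}
\label{eq.theta}
\theta(x) \in \wa F(\supp x) \otimes \wa F(C')^s \ .
\end{equation}

For a subring $T_1$ of $T_0$, let $\mZ$ be the von Neumann algebra generated by the slices $(\varphi \otimes \mathrm{id})\theta(x)$, $x \in \wa F(\ovl T_1)$. Since $\theta$ fixes $\mN(T_0)$, (\ref{eq.transp}) shows that $\mZ$ does not depend on $T_1$. Take $x_1,x_2$ supported in subrings that lie in disjoint cells. By Lemma \ref{lem.fact} we may apply a product functional to $[\theta(x_1),\theta(x_2)] = 0$. This shows that $\mZ$ is commutative, say $\mZ = L^\infty(\Omega,\nu)$ with $\nu$ a probability measure.

Now disintegrate $\theta$ on a type I factor between $\wa F(\ovl T_1)$ and $\mM(T_0)$. By (\ref{eq.theta}), almost every component restricts to an element of $A_{T_1}$, and so extends to $a_\omega \in A_T$. Using (\ref{eq.transp}) again,
\begin{equation}
\label{eq.dis}
\theta(x) = \int^\oplus_\Omega a_\omega(x) \, d\nu(\omega) \ \ , \ \ x \in \mM(T_0) \ .
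\end{equation}

\emph{Step 2: fixed points.} If $x \in \mM(T_0)^s$ is fixed by $A_T$, then $x = \theta(x) \in F(X^+)^s$. The general case follows from (\ref{eq.transp}).

\emph{Step 3: inverses.} Put $M := \wa F(\ovl T_1)$. As $\theta$ takes values in $\mN(T)^s$, we have
\begin{equation}
\label{eq.diag}
(a \otimes a) \theta(x) = \theta(x) \ \ , \ \ a \in A_T \ , \ x \in M \ .
\end{equation}
So the left slices of $\theta(M)$ lie in $M_\infty := \cap_a a(M)$, and $a_\omega(M) \subset M_\infty$ for almost every $\omega$. For such an $\omega$ we get $a_\omega(M) \subset a_\omega^2(M)$. By injectivity $a_\omega(M) = M$, and hence $M_\infty = M$. With (\ref{eq.transp}), this shows that every $a$ is invertible. Thus $A_T$ is a closed subgroup of $\prod_n \mathrm{Aut} \, \wa F(C_n)$, for an exhaustion $C_n$ of $T$, and is a Polish group. Restriction to a subring is a continuous bijection, hence an isomorphism of Polish groups.

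\emph{Step 4: local compactness.} For a bounded Borel function $f$ on $A_T$, let $j(f) \in \mZ$ be the function $\omega \mapsto f(a_\omega)$. We claim that
\begin{equation}
\label{eq.j}
a(j(f)) = j(f(a^{-1} \, \cdot \,)) \ .
\end{equation}
For $f(a') = \varphi(a'(x))$, with $x \in M$ and $\varphi \in M_*$, this follows on applying $\varphi \circ a^{-1} \otimes \mathrm{id}$ to (\ref{eq.diag}). Countably many such functions separate points, so they generate the Borel structure. This shows that $\omega \mapsto a_\omega$ is measurable, and (\ref{eq.j}) follows by the monotone class theorem.

Hence the image of $\nu$ on $A_T$ is quasi-invariant. It is carried by a $\sigma$-compact subgroup. Each coset of this subgroup then has full measure, so the subgroup is all of $A_T$. By Baire's theorem $A_T$ is locally compact.

Finally, put $\lambda_p := j(\ovl p)$. By (\ref{eq.j}) it has the required transformation law. The same construction can be made in any subring. The last assertion is Landstad's theorem (\cite{Lan79}): a von Neumann algebra with a continuous action of $A_T$ and such a representation $\lambda$ is the crossed product of its fixed points by $\wa A_T$.
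\end{proof}

\begin{lem}
\label{lem.dual}
Let $T,T'$ be linked and let $\lambda$ be as above for $T'$. Then $\ad \lambda_p$ restricts to an element $\kappa(p) \in A_T$. The map $\kappa : \wa A_{T'} \to A_T$ is an isomorphism of topological groups and does not depend on $\lambda$.
\end{lem}

\begin{proof}
The unitary $\lambda_p$ normalizes the fixed points $\mN(T')^s$. By additivity it normalizes $F(\Sigma \setminus C)^s$ for each compact $C \subset T$, and so also the commutant $\wa F(C)$. Thus $\kappa$ is a continuous morphism. Two unitaries with the same character $p$ differ by an element of $\mN(T')^s$, which commutes with $\mM(T)$. So $\kappa$ does not depend on $\lambda$.

Let $a \in A_T$ and $a' \in A_{T'}$ be implemented by $w \in \mM(T')^s$ and $w' \in \mM(T)^s$. Then
\[
a'(w)w^* = w'ww'^*w^* = w' a(w')^* \ .
\]
The outer terms have disjoint supports and different auxiliary spaces, so they equal a scalar $\langle a',p \rangle$. This defines $p \in \wa A_{T'}$ with $\kappa(p) = a$. If $\kappa(p)$ is trivial, then $\lambda_p$ commutes with every $w'$, so $p$ is trivial. The open mapping theorem concludes the proof.
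\end{proof}

\paragraph{The local system.} From now on these groups are written additively. Fix a cell. To an oriented disc $D$ in it we attach the group of a thin ring around $\partial D$. By Lemma \ref{lem.impl}, nearby discs have canonically isomorphic groups. So an isotopy of discs induces an isomorphism that depends only on its homotopy class. The embeddings of the disc in the cell form a space homotopy equivalent to $SO(3)$. Its fundamental group is generated by turning the disc within itself, which does not move the ring. Hence all these groups are identified with a single group $A$, the \emph{flux group}.

The identifications are compatible with inclusions of cells. Applied to $\efF_h$, they define a local system $\mA_h$ on $\Sigma$ with fibre $A$.

A pair of oriented discs $(D,E)$ is a \emph{positive} or \emph{negative clasp} if it is isotopic to a pair of round discs spanning a Hopf link of that sign. All positive clasps give the same isomorphism $\kappa : \wa A \to A$. We put $w_a(E) := \lambda_{\kappa^{-1}(a)}$, with $\lambda$ supported in a thin ring around $\partial E$.

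\begin{lem}
\label{lem.sign}
On a thin ring around $\partial D$, $\ad w_a(E)$ acts as $a$ if $(D,E)$ is a positive clasp, as $-a$ if it is a negative clasp, and trivially if $D \cap \partial E = \emptyset$.
\end{lem}

\begin{proof}
The first case is the definition, and the third follows from (F2) for a cell around $D$. By isotopy invariance, in the second case the action is $\epsilon(a)$ for a fixed automorphism $\epsilon$ of $A$.

Divide $E$ by a chord into $E_1,E_2$, and consider
$x := w_a(E_1) w_a(E_2) w_a(E)^*$.
It is supported in a thin neighbourhood $H$ of the union of $\partial E$ and the chord. It acts trivially on the meridians of the two arcs of $\partial E$. By Lemma \ref{lem.cut}, $x \in \mN(H)^s$. So $x$ acts trivially on a ring that encircles the chord outside $H$. There it acts as $a + \epsilon(a)$.
\end{proof}

\section{Sectors on a closed manifold.}

\subsection{Representations of the twisted nets.}

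Fix $h$ and a smooth triangulation of $\Sigma$ with oriented simplices. The letters $e,\sigma,\tau$ denote edges, triangles and tetrahedra. Let $C^k$ be the locally compact group of $k$-cochains with coefficients in $\mA_h$, and let $C_k$ be its dual. We write $\partial$ for the transpose of $d$, and $Z_k := \ker \partial = (dC^{k-1})^\perp$.

We call $h$ \emph{regular} if $dC^1$ and $dC^2$ are closed, that is, if $H^2(\Sigma,\mA_h)$ and $H^3(\Sigma,\mA_h)$ are Hausdorff. Every $h$ is regular when $A$ is the product of a vector group and a finite group. In this subsection $h$ is assumed to be regular.

\paragraph{Regions.} Let $H_1 \Subset H$ be concentric handlebodies around the $1$-skeleton. For each $\sigma$ choose a disc chart, by slightly thickening a large disc in the interior of $\sigma$, in which
\[
\sigma = \{ t=0 \} \ \ , \ \ H = \{ r>1 \} \ \ , \ \ H_1 = \{ r>3 \} \ .
\]
The charts have disjoint closures. Let $Y_\sigma$, $T_\sigma$, $u_\sigma$ be as in (\ref{eq.punct}). Then $T_\sigma \subset H$, and $u_\sigma$ is supported off $H_1$. The set $V := H_1 \cup \bigcup_\sigma Y_\sigma$ is $\Sigma$ with one closed ball removed from each tetrahedron. Let $\Sigma^\circ$ be obtained by removing much smaller balls, away from $\ovl H$, the charts and the discs $E_e$ chosen below.

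For each $\tau$, let $H_\tau \subset H$ consist of the handles around the vertices and edges of $\tau$. The set $V_\tau := (H_1 \cap H_\tau) \cup \bigcup_{\sigma \subset \tau} Y_\sigma$ contains a shell that surrounds the hole of $V$ in $\tau$.

\paragraph{Loop operators.} For each $\sigma$ take $\lambda^\sigma$ from Proposition \ref{prop.group}, supported in a subring of $T_\sigma$ with closure in $Y_\sigma \cap H_1$. Let $\mK_\lambda$ be the product of the auxiliary spaces of the $\lambda^\sigma$. For each $e$ take a disc $E_e$ crossing $e$ positively, with boundary just outside $\ovl H$, and choose $w_a(E_e)$ supported outside $\ovl H$. For a representation $\pi$ on $\Sigma^\circ$ we set
\[
\lambda^\pi_p := \prod_\sigma \pi(\lambda^\sigma_{p_\sigma}) \ \ , \ \
W^\pi_\eta := \prod_e \pi(w_{\eta_e}(E_e)) \ \ , \ \ p \in C_2 \ , \ \eta \in C^1 \ .
\]
These are continuous unitary representations, with the following properties.
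\begin{itemize}
\item[(i)] $\lambda_p^\pi$ normalizes $\pi(H) \otimes B(\mK_\lambda)$, and its action there depends only on the restriction of $\pi$ to $H$.
\item[(ii)] $W^\pi_\eta$ commutes with $\pi(H) \otimes B(\mK_\lambda)$, and $W^\pi_\eta \lambda^\pi_p W^{\pi *}_\eta = \langle d\eta , p \rangle \lambda^\pi_p$.
\end{itemize}
For (i), note that $\lambda^\sigma$ normalizes $\mN(T_\sigma)^s$, and use (\ref{eq.supp}) on the rest of $H$. For (ii), apply Lemma \ref{lem.sign} in a ball around $\sigma$, where $\pi$ is normal. The disc of $\sigma$ clasps $E_e$ when $e \subset \sigma$, with the sign of the incidence number, and misses it otherwise.

\begin{lem}
\label{lem.key}
Let $\pi,\pi'$ be representations on $\Sigma^\circ$ that coincide on $H$. Let $z \in C^2$ satisfy
$\lambda^{\pi'}_p = \langle z,p \rangle \lambda^\pi_p$ for all $p \in Z_2$.
After passing to infinite multiples, there is a unitary $Q \in \pi(H)'$ with
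\[
Q \, \pi(z_\sigma(x)) \, Q^* = \pi'(x) \ \ , \ \ \forall \sigma \ , \ x \in \mM(T_\sigma) \ .
\]
The same holds for the boundary of a tetrahedron $\tau$, with $H_\tau$ in place of $H$ and with representations defined only on the part of $\Sigma^\circ$ in a cell around $\tau$.
\end{lem}

\begin{proof}
Put $\lambda^1_p := \langle z,p \rangle \lambda^\pi_p$, $\lambda^2_p := \lambda^{\pi'}_p$ and $N := \pi(H) \otimes B(\mK_\lambda)$. By (i) and the hypothesis, $c(p) := \lambda^2_p \lambda^{1*}_p$ is a continuous function from $C_2/Z_2$ to $N'$. It satisfies
$c(q) \lambda^1_p c(q-p)^* = \lambda^2_p$.
So multiplication by $c$ intertwines $\lambda^1 \otimes \ell$ with $\lambda^2 \otimes \ell$, where $\ell$ is the regular representation of $C_2/Z_2$.

Since $dC^1$ is closed, it is the dual of $C_2/Z_2$. The Fourier transform turns $\lambda^i_p \otimes \ell_p$ into $\int^\oplus_{dC^1} \langle b,p \rangle \lambda^i_p \, db$. Choose a Borel map $b \mapsto \eta(b)$ with $d\eta(b) = b$. By (ii), the direct integral of the $W_{\eta(b)}$, formed with $\pi$ or $\pi'$, conjugates $\lambda^i \otimes 1$ into this representation.

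Altogether we obtain a unitary $Q$ that commutes with $N$ and intertwines multiples of $\lambda^1$ and $\lambda^2$. The required equality thus holds for $x \in \mN(T_\sigma)^s$ and for $x = \lambda^\sigma_q$. It holds in general by Proposition \ref{prop.group}. For the boundary of a tetrahedron the proof is the same; there $dC^1$ is the kernel of a continuous map onto $A$, and so is closed.
\end{proof}

Let $\pi$ be a factor representation on $\Sigma$ and $p \in Z_2$. Choose meridians $T$ in $H_1$, one for each edge, around the subrings carrying the $\lambda^\sigma$. The computation in (ii) shows that $\lambda^\pi_p$ commutes with the loop operators of each $T$. It commutes with $\pi(\mN(T))$ as well, and hence with $\pi(\mM(T))$. Lemma \ref{lem.cut} gives
\begin{equation}
\label{eq.word}
\lambda^\pi_p = \pi(\mathbf y_p) \ \ , \ \ p \in Z_2 \ ,
\end{equation}
where $\mathbf y_p$ is a finite word in unitaries localized in fixed balls $\Subset H_1$.

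Next let $c \in C_3$ be carried by a single tetrahedron $\tau$. In a cell around $\tau$ we can form the operator $n_c := \prod_{\sigma \subset \tau} \lambda^\sigma_{(\partial c)_\sigma}$. The same argument, in the defining representation, gives $n_c \in \mN(H_\tau)^s$. So $\pi(n_c)$ is defined for any representation $\pi$ on $\Sigma^\circ$, by Lemma \ref{lem.uniq}(3). We say that $\pi$ has \emph{source} $o \in C^3$ if
\begin{equation}
\label{eq.gauss}
\lambda^\pi_{\partial c} = \langle o,c \rangle \, \pi(n_c)
\end{equation}
for all such $c$. This is Gauss' law, with an external charge $o_\tau$ in each hole. A representation on $\Sigma$ is normal on a ball around $\tau$, so it has source $0$.

\begin{lem}
\label{lem.ob}
There is a representation on $\Sigma^\circ$ that has a source. The class of the source in $H^3(\Sigma,\mA_h)$ is the same for all such representations. We denote it by $\ob(h)$.
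\end{lem}

\begin{proof}
The closure of $\Sigma^\circ$ is built from a ball by attaching handles of index $1$ and $2$. Their attaching regions have neighbourhoods that are pairs of balls or rings. On these every representation is normal, by Lemma \ref{lem.uniq}(3). Start from the defining representation on the ball and apply Lemma \ref{lem.ext} to each handle. We get a representation on $\Sigma^\circ$, and by disintegration a factor representation $\pi$.

By (i), applied to $H_\tau$, the unitary $\lambda^\pi_{\partial c} \pi(n_c)^*$ commutes with $\pi(H_\tau) \otimes B(\mK_\lambda)$. By (\ref{eq.supp}) it commutes with everything outside a compact subset of $H_\tau$. So it is central, and hence a scalar. It is continuous and multiplicative in $c$, so $\pi$ has a source.

Now let $\pi$ be any representation with source $o$, and let $c = \sum_\tau c_\tau \in Z_3$. Multiplying the equations (\ref{eq.gauss}) gives
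$\prod_\tau \pi(n_{c_\tau}) = \ovl{\langle o,c \rangle}$.
The left side involves only $H$, where all representations are quasi-equivalent. So $o$ is determined modulo $Z_3^\perp = dC^2$.
\end{proof}

\begin{lem}
\label{lem.twist}
Let $\pi$ have source $o$, and let $z \in C^2$ satisfy $dz = -o$. Given $H_0 \Subset H_1$, there is a representation $\pi_z$ on $\Sigma$ that equals $\pi \otimes 1$ on $H_0$ and satisfies $\lambda^{\pi_z}_p = \langle z,p \rangle \lambda^\pi_p$ for all $p \in C_2$.
\end{lem}

\begin{proof}
We first define $\pi_z$ on $V$. On $H_1$ it is $\pi \otimes 1$, and on the thickened discs
\[
\pi_z(y) := \pi( z_\sigma( u_\sigma y u_\sigma^* ) ) \ \ , \ \ y \in F(Y_\sigma) \ .
\]
This makes sense by (\ref{eq.punct}). The formulas agree on small balls in $H_1 \cap Y_\sigma$, which are fixed by both $\ad u_\sigma$ and $z_\sigma$. The support of $z_\sigma(u_\sigma y u_\sigma^*)$ meets $H_1$ only within $\supp y$. By (\ref{eq.supp}), $\pi_z$ is a representation on $V$. The operator $\lambda^\sigma_q$ lies in $\mN(Y_\sigma)^s$ and commutes with $u_\sigma$, so $\pi_z(\lambda^\sigma_q) = \langle z_\sigma , q \rangle \pi(\lambda^\sigma_q)$.

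Fix $\tau$ and let $\pi'$ be the defining representation in a cell around it. After passing to multiples we may assume that $\pi' = \pi$ on $H_\tau$. By (\ref{eq.gauss}),
\[
\lambda^{\pi'}_{\partial c} = \pi(n_c) = \langle z , \partial c \rangle \lambda^\pi_{\partial c} \ .
\]
Lemma \ref{lem.key} then shows that, on $V_\tau$, $\pi_z$ is quasi-equivalent to $\ad \prod_{\sigma \subset \tau} u_\sigma$. So $\pi_z$ is normal on $V_\tau$. By Lemma \ref{lem.ext} we can fill the holes one at a time, changing $\pi_z$ only by a multiplicity on any given compact subset of $V$.
\end{proof}

\begin{thm}
\label{thm.field}
Let $h$ be regular. Then $\efF_h$ has a representation on $\Sigma$ if and only if $\ob(h) = 0$. In that case every factor representation is a multiple of an irreducible one, and the set $\mS_h$ of equivalence classes of irreducible representations is a torsor over $H^2(\Sigma,\mA_h)$.
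\end{thm}

\begin{proof}
The first assertion follows from Lemmas \ref{lem.ob} and \ref{lem.twist}. Fix a factor representation $\pi$ on $\Sigma$ and words $\mathbf y_p$ as in (\ref{eq.word}). For any representation $\pi'$ on $\Sigma$, put
\begin{equation}
\label{eq.zeta}
\zeta_p(\pi') := \lambda^{\pi'}_p \, \pi'(\mathbf y_p)^* \ \ , \ \ p \in Z_2 \ .
\end{equation}
By Lemma \ref{lem.uniq}(2) we may pass to multiples and assume that $\pi' = \pi$ on $H$. Then $\zeta_p(\pi') = \lambda_p^{\pi'} \lambda_p^{\pi *}$. This operator commutes with $\pi'(H) \otimes B(\mK_\lambda)$ by (i), and with $\pi'(\Sigma \setminus \ovl H_1)$ by (\ref{eq.zeta}). So $\zeta(\pi')$ is a continuous representation of $Z_2$ in the centre of $\pi'(\Sigma)$. It is trivial on $\partial C_3$, because $\pi$ and $\pi'$ both have source $0$.

If $\pi'$ is a factor representation, $\zeta(\pi')$ is a character. It is given by a cocycle, unique modulo $Z_2^\perp = dC^1$. We call its class the \emph{relative flux}
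$\Phi(\pi',\pi) \in H^2(\Sigma,\mA_h)$.
Clearly $\Phi(\pi'',\pi) = \Phi(\pi'',\pi') + \Phi(\pi',\pi)$.

Suppose $\Phi(\pi',\pi) = 0$. By Lemma \ref{lem.key} we may assume that $\pi$ and $\pi'$ coincide on $H$ and on every $\mM(T_\sigma)$. By (\ref{eq.punct}), the unitary
$( \prod_\sigma \pi'(u_\sigma) )^* \prod_\sigma \pi(u_\sigma)$
intertwines them on $H_1$ and on each $Y_\sigma$, hence on $V$. Since $\Sigma \searrow V$, Lemma \ref{lem.uniq}(1) shows that $\pi$ and $\pi'$ are quasi-equivalent.

If $\zeta(\pi')$ is a character, then almost every irreducible component of $\pi'$ has the same character, as one sees on a countable dense subset of $Z_2$. Hence a factor representation is quasi-equivalent to an irreducible one. Finally, for any cocycle $z$, Lemma \ref{lem.twist} gives $\pi_z$ with $\zeta_p(\pi_z) = \langle z,p \rangle$. Its irreducible components show that every class is a relative flux.
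\end{proof}

Two choices of $\lambda^\sigma$ differ by unitaries in $\mN(T_\sigma)^s$. So $\Phi$ and $\ob(h)$ do not depend on this choice, and they are equivariant under internal symmetries of $\efF_h$.

\subsection{From fields to observables.}

By Lemma \ref{lem.uniq}, a representation $\varrho$ of $\efF_h$ on $\Sigma$ yields compatible normal representations $\varrho_{\wt B}$ of $F(B)$, one for each lift of each ball, with
\begin{equation}
\label{eq.tw}
\varrho_{\wt B \gamma} = \varrho_{\wt B} \circ \alpha_{h(\gamma)} \ .
\end{equation}
It therefore restricts to a representation $\varrho|_\efR$ of the observables. For $g \in G$, the family $\varrho \circ \alpha_g$ is a representation of $\efF_{g^{-1}hg}$ with the same restriction.

Conversely, let $\pi$ be a representation of $\efR$ on $\mH_\pi$, and let $E_G$ denote the average over $G$. For each ball $B$, let $L_B$ be the Stinespring space of $\pi \circ E_G : F(B) \to B(\mH_\pi)$. It is spanned by vectors $[x,v]$ with $x \in F(B)$, $v \in \mH_\pi$. It carries a normal representation of $F(B)$ and a covariant representation of $G$, whose fixed vectors form $\mH_\pi$.

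For $B_1 \subset B$ the natural isometry $L_{B_1} \to L_B$ is onto. Indeed, let $x_j \in F(B)$ transform like a multiplet $\psi_j \in F(B_1)$. Then $x_j = y\psi_j$ with $y = \sum_i x_i \psi_i^* \in R(B)$, and $[x_j^*,v] = [\psi_j^* , \pi(y^*)v]$.

The lifted balls form a base of simply connected sets for the universal cover. Their poset is therefore connected and simply connected (\cite{Ruz05}). So we may identify the spaces $L_B$ along it. We get one Hilbert space $L \supset \mH_\pi$ with a representation of $G$, and compatible covariant representations $\Pi_{\wt B}$, for each of which $\mH_\pi$ is cyclic. An intertwiner $s$ from $\pi$ to $\pi'$ extends to the operator $S[x,v] := [x,sv]$, which intertwines $G$ and all the $\Pi_{\wt B}$.

\begin{lem}
\label{lem.hol}
Every factor representation $\pi$ of $\efR$ is contained in a multiple of $\varrho|_\efR$, for some $h$ and some factor representation $\varrho$ of $\efF_h$.
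\end{lem}

\begin{proof}
Let $B,B'$ have disjoint closures. They can be joined by an embedded arc in any homotopy class, so any two lifts $\wt B, \wt B'$ lie in a common lifted ball. Hence $\Pi_{\wt B}$ and $\Pi_{\wt B'}$ commute. For $y \in R(B)$, $x \in F(B')$ and $v \in \mH_\pi$ this gives
$\Pi_{\wt B}(y) \Pi_{\wt B'}(x) v = \Pi_{\wt B'}(x) \pi(y) v$.
So $\Pi_{\wt B}(y)$ does not depend on the lift.

For a multiplet $\psi$ of type $\xi$ in $F(B)$ and $\gamma \in \Gamma$, define
\begin{equation}
\label{eq.m}
m^\xi_{ij}(\gamma) := \Pi_{\wt B}(\psi_i)^* \, \Pi_{\wt B \gamma}(\psi_j) \ .
\end{equation}
Two such multiplets differ by a unitary in $R(B)$. So (\ref{eq.m}) depends neither on $\psi$ nor, by connectedness, on $\wt B$. It can be computed away from any given ball, and hence lies in the centre $\mZ$ of the algebra generated by $\Pi$.

The matrices $m^\xi(\gamma)$ are unitary, and $\Pi_{\wt B \gamma}(\psi_j) = \sum_i \Pi_{\wt B}(\psi_i) m^\xi_{ij}(\gamma)$. This relation shows that they are multiplicative in $\gamma$ and under tensor products in $\xi$. They also commute with intertwiners, since an intertwiner $(s_{ij})$ gives the observable $\sum s_{ij} \psi'_i \psi_j^*$. Disintegrate $\Pi$ over $\mZ$. By Tannaka duality, in almost every component we have $m^\xi(\gamma) = \xi(h(\gamma))$ for a morphism $h$. Then (\ref{eq.tw}) holds on multiplets and on observables, so the component is a factor representation of $\efF_h$.

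A $G$-invariant element of $\mZ$ restricts to an operator on $\mH_\pi$ that commutes with $\pi$ and with its commutant. It is therefore a scalar. So the compact group $G$ acts ergodically on $\mZ$, and $\mZ \simeq L^\infty(G/G_0)$ for a closed subgroup $G_0$. The representation of $G$ permutes the components transitively and commutes with the observables. By Fubini's theorem, almost all components have equivalent restrictions to $\efR$. Hence $\Pi|_\efR$, which contains $\pi$, is a multiple of one of these restrictions.
\end{proof}

Let $h$ be regular, with centralizer $G_h$, and let $\varrho$ be an irreducible representation of $\efF_h$ on $\mH_\varrho$. Put
\[
\wt G_\varrho := \{ (k,u) \in G_h \times U(\mH_\varrho) \ : \ \ad u \circ \varrho = \varrho \circ \alpha_k \} \ ,
\]
and let $G_\varrho$ be its image in $G_h$. The operators (\ref{eq.zeta}) are finite products of local unitaries, so the functions $k \mapsto \zeta_p(\varrho \circ \alpha_k)$ are continuous on $G_h$. By Theorem \ref{thm.field}, their joint level sets are the cosets $G_\varrho k$. Hence $G_\varrho$ is closed. By the open mapping theorem, the Polish group $\wt G_\varrho$ is a compact central extension of $G_\varrho$ by $\bT$.

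A \emph{charge} for $\varrho$ is the class of an irreducible representation of $\wt G_\varrho$ in which $\bT$ acts by scalar multiplication.

\begin{lem}
\label{lem.charge}
Let $\varrho,\varrho'$ be irreducible representations of $\efF_h,\efF_{h'}$, with $h,h'$ regular.
\begin{enumerate}
\item $\varrho|_\efR$ and $\varrho'|_\efR$ are disjoint, unless $\varrho' \simeq \varrho \circ \alpha_g$ for some $g \in G$.
\item The commutant of $\varrho|_\efR$ is generated by $\wt G_\varrho$, and every charge occurs in $\mH_\varrho$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the space $L$ built from $\varrho|_\efR$. Sending $[x,v]$ to the function $g \mapsto \varrho_{\wt B}(\alpha_g(x))v$ defines an isometry $L \to L^2(G,\mH_\varrho)$. It is onto, by the Peter-Weyl theorem and the identity $\alpha_g(\psi_j)^* \psi_i = \ovl{\xi_{ij}(g)}$. Thus $\Pi = \int^\oplus_G \varrho \circ \alpha_g \, dg$, and $G$ acts by right translations. The operator $m^\xi(\gamma)$ is multiplication by $\xi(g^{-1}h(\gamma)g)$.

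Let $s \neq 0$ intertwine $\varrho|_\efR$ and $\varrho'|_\efR$. Its extension $S$ intertwines the operators (\ref{eq.m}). So the compact conjugacy classes of $h$ and $h'$ meet, and we may assume $h' = h$. Then $S$ commutes with right translations and with $L^\infty(G_h \backslash G)$. By the imprimitivity theorem, the commutant of these operators on $L^2(G)$ is generated by the left translations by $G_h$. Hence $S = S_h \otimes 1$ with respect to $L^2(G) \simeq L^2(G_h) \otimes L^2(G_h \backslash G)$. The operator $S_h$ commutes with right translations, equals $s$ on constant functions, and intertwines
\[
\int^\oplus_{G_h} \varrho \circ \alpha_k \, dk \ \ \text{ with } \ \ \int^\oplus_{G_h} \varrho' \circ \alpha_k \, dk \ .
\]

These are representations of $\efF_h$, so $S_h$ intertwines their operators $\zeta_p$. We repeat the argument with the $\zeta_p$ in place of (\ref{eq.m}). It shows first that the $G_h$-orbits of $\varrho$ and $\varrho'$ in $\mS_h$ meet, which is (1).

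For $\varrho' = \varrho$ it then gives an operator $S_\varrho$ on $L^2(G_\varrho,\mH_\varrho)$ that extends $s$ and commutes with $\int^\oplus_{G_\varrho} \varrho \circ \alpha_k \, dk$. Choose Borel lifts $(k,u_k) \in \wt G_\varrho$. By irreducibility, $S_\varrho$ commutes with the function $k \mapsto u_k y u_k^*$ for every $y \in B(\mH_\varrho)$. If $y$ commutes with $\wt G_\varrho$, this function is constant, and so $s$ commutes with $y$. This proves the first part of (2).

Finally, a multiplet of type $\xi$ defines a $\wt G_\varrho$-equivariant unitary $\mH_\varrho \otimes \xi \to \mH_\varrho$. Every irreducible representation of $G_\varrho$ occurs in some such $\xi$. Since one charge occurs in $\mH_\varrho$, all of them do.
\end{proof}

\subsection{The main result.}

Let $\pi_{\varrho,\xi}$ be the representation of $\efR$ on the multiplicity space of the charge $\xi$ in $\mH_\varrho$. An element $g \in G$ acts on triples by sending $(h,\varrho,\xi)$ to $(g^{-1}hg , \varrho \circ \alpha_g , \xi)$, where the two extensions are identified by $(k,u) \mapsto (g^{-1}kg,u)$.

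\begin{thm}
\label{thm.main}
Let $\efF$ be a net on a closed, connected, oriented $3$-manifold $\Sigma$ that satisfies (F1)--(F4). Assume that every $h : \pi_1(\Sigma) \to G$ is regular. Then every factor representation of the observable net $\efR$ is a multiple of an irreducible one. The map $(h,\varrho,\xi) \mapsto \pi_{\varrho,\xi}$ induces a bijection onto the set of all sectors of $\efR$ from the set of $G$-orbits of triples in which
\begin{enumerate}
\item $h : \pi_1(\Sigma) \to G$ is a morphism with $\ob(h) = 0$ in $H^3(\Sigma,\mA_h)$;
\item $\varrho$ is a point of the $H^2(\Sigma,\mA_h)$-torsor $\mS_h$;
\item $\xi$ is a charge for $\varrho$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm.field}, the pairs $(h,\varrho)$ list the irreducible representations of the twisted nets. By Lemma \ref{lem.charge}, each $\pi_{\varrho,\xi}$ is nonzero and irreducible, and two of them are equivalent exactly when the triples lie in the same orbit. By Lemma \ref{lem.hol} and Theorem \ref{thm.field}, a factor representation is contained in a multiple of some
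$\varrho|_\efR = \oplus_\xi \, \pi_{\varrho,\xi} \otimes 1_\xi$.
It is therefore a multiple of one summand.
\end{proof}

We point out some consequences.

\paragraph{The sphere.} On $S^3$ the only morphism $h$ is the trivial one. It is regular, and $\mS_h$ is a point. So the sectors are the irreducible representations of $G$, and all of them occur in $\mH$. On $S^3$, selecting the localized charges excludes nothing.

\paragraph{Uniqueness.} If $G$ is trivial and $A = 0$, then the defining representation is the only sector, whatever the topology of $\Sigma$. By Proposition \ref{prop.group}, $A = 0$ means that $\mM(T) = \mN(T)$ for rings. This is a uniqueness theorem of Stone-von Neumann type for closed universes.

\paragraph{Holonomy is observable.} If $A = 0$ and $G$ is arbitrary, every $h$ is regular and unobstructed. Each twisted net of \cite{Vas15} with holonomy in $G$ then has exactly one irreducible representation on a Hilbert space. The sectors are the flat $G$-bundles, each equipped with a charge of its automorphism group. The bundle is measured by the Wilson loops $\sum_i m^\xi_{ii}(\gamma)$.

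\paragraph{Finiteness.} If $G$ and $A$ are finite, then $\efR$ has finitely many sectors.

\section{Examples.}
\label{sec.ex}

\subsection{Multiplets of Maxwell fields.}
\label{sec.max}

Fix a Riemannian metric on $\Sigma$ and a closed subgroup $G \subset O(n)$. Let $\mathsf E := \bR^n \oplus \bR^n$, with the duality rotation $I(v,v') := (-v',v)$. The operator $\mathsf c := d*$ is selfadjoint and invertible on exact $2$-forms. Let $\fh$ be the space of exact $\mathsf E$-valued $2$-forms of Sobolev class $H^{-1/2}$, with
\[
\langle f,g \rangle := (|\mathsf c|^{-1}f,g)_{L^2} \ \ , \ \
J := I \, \mathrm{sgn} \, \mathsf c \ \ , \ \
\varsigma(f,g) := \langle Jf,g \rangle \ .
\]
The Fock space over $(\fh,J)$ carries the ground state of $n$ Maxwell fields on the ultrastatic spacetime $\bR \times \Sigma$. Let $\fk(U) \subset \fh$ be the closure of $d\Omega^1_c(U,\mathsf E)$, and let $F(U)$ be generated by the Weyl operators $W(f)$, $f \in \fk(U)$.

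We have $\varsigma(d\eta,g) = \int \langle I\eta \wedge g \rangle$. So (F1) holds, and the symplectic complement $\fk(U)'$ consists of the forms that vanish on $U$. By Araki's theorem (\cite{Ara63}), commutants correspond to symplectic complements. Hence $\wa F(C)$ is generated by the forms supported in $C$. Mollifying in a chart and using $H^2_c(U) = 0$ for cells and shells, we obtain (F2). Property (F3) is proved in \S \ref{app}.

For (F4), choose $m > n$ scalar forms in $d\Omega^1_c(U)$ on whose span $(\mathsf c^{-1} \cdot , \cdot)$ is nondegenerate. Their products with $\mathsf E$ generate a copy of $B(L^2(\bR^{nm}))$ in $F(U)$. The group $G$ acts freely on almost all of $\bR^{nm}$, and $L^2(\bR^{nm})$ is an infinite multiple of the regular representation. This provides all the multiplets.

Let $a \in A_T$ and let $f$ be supported in $T$. Then $a(W(f))W(f)^*$ commutes with $\mN(T)$, so it is a scalar. Thus $a$ is a character of $H^2_c(T,\mathsf E) = \mathsf E$. Each character is implemented by a Weyl operator in a linked ring. So $A \simeq \mathsf E$, the local system $\mA_h$ is the flat bundle $\mathsf E_h$, and every $h$ is regular.

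Charge conjugation $f \mapsto -f$ commutes with $G$ and acts on $A$ as $-1$. By equivariance $\ob(h) = -\ob(h)$, so $\ob(h) = 0$. Charge conjugation also has exactly one fixed point on $\mS_h$, which we take as the origin. Theorem \ref{thm.main} now gives:

\begin{thm}
The sectors of the $G$-invariant part of $n$ free Maxwell fields on $\Sigma$ are the conjugacy classes of triples $(h,\phi,\xi)$. Here $h : \pi_1(\Sigma) \to G$ is arbitrary, $\phi \in H^2(\Sigma,\mathsf E_h)$, and $\xi$ is a charge for the stabilizer of $(h,\phi)$. In particular, the sectors of the free electromagnetic field are the points of $H^2(\Sigma,\bR^2)$.
\end{thm}

Thus the electric and magnetic charges of Ashtekar and Sen are a complete set of invariants for the electromagnetic field on a closed manifold.

\subsection{The ordinary split property is not enough.}

We stack toric codes (\cite{Kit03}) on finer and finer lattices. Let $\Sigma = \bR P^3$, let $G$ be trivial, and take a sequence of triangulations with mesh tending to $0$. Put a qubit at the midpoint of each edge. At level $n$ the Hilbert space consists of the functions on $\bZ_2$-valued $1$-cochains. For $\epsilon \in H^1(\Sigma,\bZ_2) = \bZ_2$, let $\Omega_n^\epsilon$ be the normalized indicator function of the class $\epsilon$.

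Let $\mH$ be the infinite tensor product along $\Omega_n^0$, and let $F(U)$ be generated by the qubits in $U$. To secure (F4), add at each site a second qubit in a fixed pure state. Then (F1) holds, and $\wa F(C)$ is generated by the qubits in $C$. So $\mM(U) = \mN(U)$ for every open $U$, and $A = 0$.

Let $X \Subset X^+$. For large $n$, the state $\Omega_n^0$ has no correlations between $X$ and $\Sigma \setminus X^+$. To see this, label Pauli operators by a cochain $c$ and a chain $\gamma$. The expectation is $1$ if $c$ is a coboundary and $\gamma$ is a cycle, and $0$ otherwise. Suppose that such $c$ and $\gamma$ each split into two parts with distant supports. Then the $\gamma_i$ are cycles and the $c_i$ are cohomologous cocycles. Moreover $[c_1]^2 = [c_1][c_2] = 0$, which on $\bR P^3$ forces $[c_i] = 0$. So the expectations factorize.

By uniqueness of purifications, the effect on $\Omega^0_n \otimes \Omega^0_n$ of exchanging the qubits in $X$ can be undone by a unitary in $X^+ \setminus X$. The infinite product of the corrected exchanges converges. Hence the first half of (F3) holds.

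On the other hand, $\Omega_n^0$ and $\Omega_n^1$ agree on any given ball for large $n$, because the nontrivial class has a representative that vanishes there. So every sequence $(\epsilon_n)$ defines an irreducible, locally normal representation. Sequences that differ infinitely often give inequivalent ones. The net has uncountably many sectors, while Theorem \ref{thm.main} would give one. The non-signalling condition therefore cannot be dropped.

\section{Conclusions.}
\label{sec.concl}

For the nets considered here, the topology of a compact Cauchy surface enters the superselection structure in three ways. The fundamental group carries a holonomy, the second cohomology carries a flux, and the third cohomology carries a constraint on the holonomy. What remains is a charge of the unbroken gauge group.

The scope of the result is limited in several respects. We start from a field net and its gauge group, and do not reconstruct them from the observables. We treat only Bose fields. We use the diamonds based on one Cauchy surface, so the dynamics plays no role. We have verified (F3) only for free Maxwell fields, and we do not know whether it follows from a phase space condition. When $H^2$ or $H^3$ is not Hausdorff we make no claim.

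Finally, we have constructed $\ob(h)$ and the extensions $\wt G_\varrho$, but we have not computed them in general. The theory of $2$-group symmetries (\cite{BCH19}) suggests that $\ob(h)$ is governed by a Postnikov class in the third cohomology of $G$ with values in $A$, and the extensions by an anomaly. We leave this open.

\appendix

\section{The causal split property of Maxwell fields.}
\label{app}

We keep the notation of \S \ref{sec.max}. Passing to the sum and the difference of two copies of the field preserves the doubled net and turns the exchange into $1 \oplus -1$. So it suffices to find a unitary $u \in F(X^+)^s$ that implements $f \mapsto -f$ on $\fk(X)$, and such that $uF(Y)u^*$ commutes with $F(Z)$.

Choose $X \Subset X_1 \Subset X_2 \Subset X^+$, and $Y \Subset Y_1$, $Z \Subset Z_1$ with $\ovl Y_1 \cap \ovl Z_1 = \emptyset$. We use the standard pseudodifferential calculus on a closed manifold (\cite{Tay81}). Powers of the Laplacian, and exponentials of operators of order zero, are pseudodifferential. Such operators are smoothing, hence of trace class, between disjoint compact sets.

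\paragraph{A local implementation.} Put $\mathfrak a := \fk(X_1)$ and $\mathfrak b := \fk(X_2)'$. Their elements are supported in disjoint compact sets. So $\mathfrak a \cap \mathfrak b = 0$ and the scalar product between them is compact. Hence the sum $\mathfrak d := \mathfrak a + \mathfrak b$ is closed and direct.

Let $P_\pm$ be the positive and negative spectral projections of $\mathsf c$, which are pseudodifferential. Let $\chi \in C_c^\infty(X_2)$ be real and equal to $1$ near $\ovl X_1$. The operator
\[
D_1 := I \, |\mathsf c|^{1/2} ( P_+ \chi P_+ + P_- \chi P_- ) |\mathsf c|^{-1/2}
\]
has order zero, is skew-adjoint on $\fh$ and commutes with $J$. Moreover $D_1 - I$ is smoothing on $\mathfrak a$, and $D_1$ is smoothing on $\mathfrak b$. For $f = f_{\mathfrak a} + f_{\mathfrak b} \in \mathfrak d$ and $g \in \fh$, put
$q(f,g) := \varsigma(If_{\mathfrak a} - D_1 f , g)$.
This form is of trace class, and it is symmetric on $\mathfrak d$. If $P$ is the real orthogonal projection onto $\mathfrak d$, then
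\[
q(Pf,g) + q(Pg,f) - q(Pf,Pg)
\]
is a symmetric trace class extension of $q$ to $\fh$. Adding the corresponding operator to $D_1$, we get an infinitesimal symplectic map $D$ equal to $I$ on $\mathfrak a$ and to $0$ on $\mathfrak b$.

The symplectic map $S := e^{\pi D}$ is $-1$ on $\mathfrak a$ and $1$ on $\mathfrak b$. It differs from the unitary $e^{\pi D_1}$ by a trace class operator. So $[S,J]$ is Hilbert-Schmidt, and by Shale's theorem (\cite{Sha62}) $S$ is implemented by a unitary $u_0$. This commutes with $W(\mathfrak b)$, and so lies in $F(X_2)$.

\paragraph{The error term.} The signalling of $u_0$ is measured by the form
\[
\delta(f,g) := \varsigma(Sf,g) \ \ , \ \ f \in \fk(Y_1) \ , \ g \in \fk(Z_1) \ .
\]
It is of trace class, since $e^{\pi D_1}$ is pseudodifferential. It vanishes if $f$ or $g$ lies in $\mathfrak d$, because $S^{\pm 1}$ preserves the supports of elements of $\mathfrak d$.

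Let $k$ be a bounded functional on $\fk(Y_1)$ that vanishes on $\fk(Y_1) \cap \mathfrak d$. We claim that on $\fk(Y)$ it equals $\varsigma(\phi,\cdot)$, for some $\phi \in \fk(X^+) \cap \fk(X)'$.

Write $k = \varsigma(\phi_0,\cdot)$ with $\phi_0 \in \fh$. Put $O := \Sigma \setminus \ovl X_2$ and $U := Y_1 \cup X_1 \cup O$. Then $\phi_0$ vanishes on $Y_1 \cap (X_1 \cup O)$. So there is a closed form $\phi_1$ on $U$ equal to $\phi_0$ on $Y_1$ and to $0$ on $X_1 \cup O$.

Let $\eta \in \Omega^1_c(U,\mathsf E)$ have $d\eta$ supported in $O$. Split it as $\eta_Y + \eta_X + \eta_O$ by a partition of unity. Then
$d\eta_Y = (d\eta - d\eta_O) - d\eta_X \in \mathfrak d$,
and hence $\int \langle \eta \wedge \phi_1 \rangle = 0$. Such forms $\eta$ represent all the classes of $H_2(U,O)$. By de Rham's theorem, $\phi_1$ is trivial in $H^2(U,O)$. Thus $\phi_1 = d\beta$, where $\beta$ is locally of class $H^{1/2}$ and is exact on $O$. After subtracting an exact form, $\beta$ vanishes near the compact set $\Sigma \setminus X^+$. Now take $\phi := d(\chi'\beta)$, with $\chi' \in C_c^\infty(U)$ equal to $1$ on $X \cup Y$. This proves the claim.

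By the closed graph theorem, the choice of $\phi$ with least norm depends boundedly on $k$. The same holds for $Z$. Applying this to the singular value decomposition of $\delta$, we find $\phi_n,\phi_n' \in \fk(X^+) \cap \fk(X)'$, with square summable norms, such that
\begin{equation}
\label{eq.err}
\delta(f,g) = - \sum_n \varsigma(\phi_n,f) \, \varsigma(\phi'_n,g) \ \ , \ \ f \in \fk(Y) \ , \ g \in \fk(Z) \ .
\end{equation}

\paragraph{The correction.} We use the convention $W(f)W(g) = e^{-i\varsigma(f,g)}W(g)W(f)$. Let $\mK$ be the Fock space of a sequence of canonical pairs, with $[q_m,p_n] = i\delta_{mn}$. The $q_n$ are independent Gaussian variables, and so are the $p_n$. Hence $\sum q_n \phi_n$ and $\sum p_n \phi_n'$ converge almost surely in $\fh$. The unitaries
\[
v_1 := W \Big( \sum_n q_n \phi_n \Big) \ \ , \ \ v_2 := W \Big( \sum_n p_n \phi_n' \Big)
\]
belong to $F(X^+)^s$ and commute with $F(X)$. For $f \in \fk(Y)$ and $g \in \fk(Z)$ we have
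\begin{align*}
u_0 v_1 W(f) v_1^* u_0^* &= W(Sf) \otimes e^{-i\sum q_n \varsigma(\phi_n,f)} \ , \\
v_2 W(g) v_2^* &= W(g) \otimes e^{-i\sum p_n \varsigma(\phi'_n,g)} \ .
\end{align*}
These two operators commute, by (\ref{eq.err}). So $u := v_2^* u_0 v_1$ has the required properties. \qed

\end{document}
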